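\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\hb}{{\hat\beta}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{On the axioms of measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Hopf-bimodule with left- and right-invariant operator-valued weights has a co-inverse and a scaling group. Enock obtained them under a commutation hypothesis, which we do not need, and concluded that his axioms for measured quantum groupoids are equivalent to Lesieur's. One assertion of his theorem, the invariance of the given weight on the basis, is false. We give a counterexample, and we prove the equivalence after a change of that weight.
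\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Kustermans and Vaes ([KV1], [KV2]) constructed the antipode of a quantum group from its two Haar weights. Lesieur [L] carried their theory over to Vallin's Hopf-bimodules [Val], where the Haar weights become operator-valued weights $T,T'$ over a basis $N$. To get a self-dual class, he included in his axioms a co-inverse $R$, a scaling group $\tau$, and a weight $\nu$ on $N$ invariant under a certain automorphism group $\gamma$.

Enock ([E1], and the appendices of [E2]) assumes only $T$, $T'$ and a weight $\nu$ whose two lifts have commuting modular groups. His main theorem states that $R$ and $\tau$ then exist ([E1], 4.6--4.10), that $\nu\circ\gamma_t=\nu$ ([E1], 5.7; [E2], B.7), and hence that the two sets of axioms are equivalent ([E1], 6.2). The construction of $R$ and $\tau$ repeats chapter 9 of [L], which itself rests on Lesieur's unitarity theorem ([L], 3.37).

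\subsection{}
We prove the following.
\begin{itemize}
\item $R$ and $\tau$ exist, with all their formulas, for \emph{every} weight $\nu$ (\ref{4.3}).
\item The assertion $\nu\circ\gamma_t=\nu$ is \emph{false} under Enock's axioms (\ref{5.4}). So his theorem cannot be proved exactly as stated.
\item His axioms do imply that some weight on $N$ is $\gamma$-invariant (\ref{5.3}). So the equivalence holds if one may change $\nu$ (\ref{6.2}). For invariant weights, the other assertions of ([E1], 5.7) hold too (\ref{5.5}).
\end{itemize}

\subsection{}
One identity (\ref{3.4}) yields the unitarity of the fundamental isometries, a closed involution $F$, and the commutation of $F$ with matrix coefficients. Liouville's theorem, applied to one coefficient at a time, then gives $R$ and $\tau$. No relative tensor product of unbounded operators occurs. We treat only one invariant weight, since the formulas for the other follow by transport. Nothing from [E1] is used, and from [L] we use only the definition of the isometries.

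Several ideas are borrowed. The closest treatment is Van Daele's for quantum groups [VD], extended to a restricted class of bases in [KVD]. Identity \ref{3.4} is a form of the formula that defines the antipode in [VVD] and [VD], and \ref{3.5} is Kustermans' trick from [KV1]. Our $F$ corresponds to $G^*$ in [KV1] and to $K$ in [VD], and its closability is proved as there. Working with coefficients is in the spirit of Woronowicz [W], and the periodicity argument is classical in modular theory. The use of Takesaki's theorem for density comes from [KV2]. Versions of \ref{5.1} are in [KV2] and [E2]. The proof of \ref{5.3}(ii) imitates the integrability of trace-scaling flows [T].

\subsection{}
Chapter 2 fixes notation. Chapter 3 studies the fundamental isometries, and chapter 4 constructs $R$ and $\tau$. Chapter 5 deals with $\gamma$, and chapter 6 compares the axioms.

\section{Preliminaries}

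Weights and operator-valued weights are normal, semi-finite and faithful. Density in operator spaces refers to the $\sigma$-weak topology. Inner products are linear on the left. We fix a weight $\nu$ on $N$, with modular group $\sigma$.

\subsection{Relative tensor products [C], [S], [T]}\label{2.1}
Let $b$ be an anti-representation of $N$ on $K$ and $a$ a representation on $K'$, both normal, unital and faithful. Let $\D_b$ and $\D_a$ be the dense spaces of vectors $\xi$ for which, respectively,
\[[\xi]_b:J_\nu\Lambda_\nu(n)\mapsto b(n^*)\xi,\qquad [\xi]_a:\Lambda_\nu(n)\mapsto a(n)\xi\]
is bounded. We write $K_b\otimes{}_aK'$ for the relative tensor product over $\nu$, always with the anti-representation on the left. Put $\lambda_\xi\eta=\xi\otimes\eta=\rho_\eta\xi$. The operators $\lambda_\xi$ ($\xi\in\D_b$) and $\rho_\eta$ ($\eta\in\D_a$) are bounded, and are $\sigma$-weakly continuous functions of $[\xi]_b$ and $[\eta]_a$. With $\langle\xi,\xi'\rangle=[\xi']_b^*[\xi]_b\in N$, and for entire $n$,
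\[\lambda_{\xi'}^*\lambda_\xi=a(\langle\xi,\xi'\rangle),\qquad \lambda_{b(n)\xi}=\lambda_\xi\,a(\sigma_{-i/2}(n)).\]

There is a \emph{basis} $(e_k)$ in $\D_b$, with $\sum\lambda_{e_k}\lambda_{e_k}^*=1$. If $\sum\omega_{r_j}\circ a\le\nu$, then $r_j\in\D_a$ and $\sum\rho_{r_j}^*\rho_{r_j}\le1$; the same holds for $b$ and $\lambda$. Since $\nu$ is a sum of normal functionals, there is a family giving equality in both.

If unitaries $u_1,u_2$ induce, through $b$ and $a$, the same $\nu$-preserving automorphism of $N$, then $u_1\otimes u_2$ is a well-defined unitary. On fiber products, $\Ad(u_1\otimes u_2)$ is written $\Ad u_1*\Ad u_2$.

\subsection{Lemma}\label{2.2}
{\it Let $\mathcal E\subset\D_b$ be a dense subspace of $K$, stable under $b(n)$ for entire $n$. Then $[\mathcal E]_b$ is dense in $X=\mathrm{Hom}_{N^o}(H_\nu,K)$. The same holds for $a$.}

\begin{proof}
The closure of $[\mathcal E]_b$ is a closed right $N$-submodule, so it is $pX$ for a projection $p\in b(N)'$. Then $p$ fixes $\mathcal E$, so $p=1$.
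\end{proof}

\subsection{Weights [T]}\label{2.3}
Let $M$ act standardly on $H$, with conjugation $J$. For a weight $\phi$ on $M$ and $c,x\in\gN_\phi$ we have $JcJ\Lambda_\phi(x)=xJ\Lambda_\phi(c)$. Moreover, $\phi$ is the supremum of the $\omega_{J\Lambda_\phi(c)}$ with $\|c\|\le1$. We also use three known results.

(a) (Takesaki) If $A$ is a $\sigma^\phi$-invariant von Neumann subalgebra on which $\phi$ is semi-finite, the projection onto $\overline{\Lambda_\phi(A\cap\gN_\phi)}$ implements a conditional expectation onto $A$.

(b) ([EN], 10.12) Let $\phi$ be lifted through an operator-valued weight $E$. The entire $x$ such that all $\sigma^\phi_z(x)$ and their adjoints lie in $\gN_E\cap\gN_\phi$ form a dense $*$-algebra, the \emph{Tomita algebra}, whose image in $H$ is dense.

(c) [V] If $\sigma^\phi$ and $\sigma^\psi$ commute, there is a positive non-singular \emph{scaling operator} $\Theta$, affiliated with $Z(M)$, such that $\phi\circ\sigma^\psi_t=\phi(\Theta^t\cdot)$ and $\psi\circ\sigma_t^\phi=\psi(\Theta^{-t}\cdot)$.

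\section{Hopf-bimodules and their fundamental unitaries}

\subsection{Definitions}\label{3.1}
A \emph{Hopf-bimodule} $(N,M,\alpha,\beta,\Gamma)$ has a representation $\alpha$ and an anti-representation $\beta$ of $N$ in $M$, as in \ref{2.1} and with commuting ranges. Its coproduct $\Gamma$ is a normal injective coassociative $*$-homomorphism from $M$ into the fiber product $M*M$, the commutant of $M'\otimes M'$ on $\mathcal H=H_\beta\otimes{}_\alpha H$. It satisfies $\Gamma(\alpha(n))=\alpha(n)\otimes1$ and $\Gamma(\beta(n))=1\otimes\beta(n)$.

The \emph{left slices} $\lambda_s^*\Gamma(x)\lambda_v$ ($s,v\in\D_\beta$) and the \emph{right slices} $\rho_r^*\Gamma(x)\rho_w$ ($r,w\in\D_\alpha$) belong to $M$. By coassociativity, taking a left slice commutes with taking a right slice.

Throughout chapters 3--5, $T:M\to\alpha(N)$ is a left-invariant and $T':M\to\beta(N)$ a right-invariant operator-valued weight. This means that, for $x\in\gM_T^+$ and $y\in\gM_{T'}^+$,
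\[T(\lambda_v^*\Gamma(x)\lambda_v)=\lambda_v^*(T(x)\otimes1)\lambda_v,\qquad T'(\rho_w^*\Gamma(y)\rho_w)=\rho_w^*(1\otimes T'(y))\rho_w.\]
With $\Phi=\nu\circ\alpha^{-1}\circ T$ and $\Psi=\nu\circ\beta^{-1}\circ T'$ we get
\[\Phi(\lambda_v^*\Gamma(x)\lambda_v)=(T(x)v|v),\qquad\Psi(\rho_w^*\Gamma(y)\rho_w)=(T'(y)w|w).\tag{1}\]
No relation between $\Phi$ and $\Psi$ is assumed. ``By symmetry'' refers to the Hopf-bimodule $(N^o,M,\beta,\alpha,\varsigma\Gamma)$, where $\varsigma$ is the flip; it exchanges $T$ and $T'$.

Put $\Lambda=\Lambda_\Phi$, $\Lambda'=\Lambda_\Psi$, $\Delta=\Delta_\Psi$, $\hb(n)=J\alpha(n^*)J$ and $\ha(n)=J\beta(n^*)J$. The left ideals $\n=\gN_T\cap\gN_\Phi$ and $\n'=\gN_{T'}\cap\gN_\Psi$ are dense. The spaces
\[\Lambda(\n)\subset\D_\hb,\quad J\Lambda(\n)\subset\D_\alpha,\quad\Lambda'(\n')\subset\D_\ha,\quad J\Lambda'(\n')\subset\D_\beta\]
satisfy the hypothesis of \ref{2.2}. We fix a basis $(e_k)$ in $\D_\beta$.

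\subsection{The isometries ([L], 3.14)}\label{3.2}
For $a\in\n$ and $v\in\D_\beta$, (1) shows that $\sum_ke_k\otimes\Lambda(\lambda_{e_k}^*\Gamma(a)\lambda_v)$ has the same norm as $\Lambda(a)\otimes v$. By polarization and symmetry, there are isometries $U:H_\hb\otimes{}_\alpha H\to\mathcal H$ and $V:H_\beta\otimes{}_\ha H\to\mathcal H$ with
\[\begin{aligned}\lambda_s^*U(\Lambda(a)\otimes v)&=\Lambda(\lambda_s^*\Gamma(a)\lambda_v)&&(a\in\n),\\ \rho_r^*V(w\otimes\Lambda'(a))&=\Lambda'(\rho_r^*\Gamma(a)\rho_w)&&(a\in\n').\end{aligned}\tag{2}\]
By \ref{2.3}, for $a,c$ in $\n$, respectively in $\n'$,
\[(1\otimes JcJ)U\lambda_{\Lambda(a)}=\Gamma(a)\rho_{J\Lambda(c)},\qquad(JcJ\otimes1)V\rho_{\Lambda'(a)}=\Gamma(a)\lambda_{J\Lambda'(c)}.\tag{3}\]
From (3) we get the first two of the following relations. The third comes from (2), on replacing $w$ by $\alpha(n)w$ with $n$ entire.
\[\Gamma(x)U=U(x\otimes1),\quad\Gamma(x)V=V(1\otimes x),\quad V(\alpha(n)\otimes1)=(\ha(n)\otimes1)V.\tag{4}\]
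Up to a flip, $U^*$ is the operator $W$ of [L] and [E1].

\subsection{Coefficients}\label{3.3}
For $\xi\in\D_\ha$, $r\in\D_\alpha$ and $\eta,s\in\D_\beta$, put
\[V_{\xi,\eta}=\lambda_\eta^*V\rho_\xi,\qquad V^{s,r}=\rho_r^*V\lambda_s,\]
so that $(V_{\xi,\eta}s|r)=(V^{s,r}\xi|\eta)$. By (3), for $a,c\in\n'$,
\[V_{\Lambda'(a),\,Jc^*Js}=\lambda_s^*\Gamma(a)\lambda_{J\Lambda'(c)}.\tag{5}\]
By \ref{2.2}, the coefficients $V_{\xi,\eta}$ and the left slices therefore have the same closed span $B\subset M$.

For $r,w\in\D_\alpha$, the vector $\xi'=\rho_r^*V(w\otimes\xi)$ lies in $\D_\ha$, because (4) gives $[\xi']_\ha=\rho_r^*V\rho_\xi[w]_\alpha$. We have
\[\rho_r^*\Gamma(V_{\xi,\eta})\rho_w=V_{\xi',\eta}.\tag{6}\]
Indeed, for the coefficients (5) this is the commutation of left and right slices, and \ref{2.2} gives the general case.

\subsection{Lemma}\label{3.4}
{\it Let $\xi\in\D_\ha$, $\eta\in\D_\ha\cap\D_\beta$ and $s\in\D_\beta$. Put $p_k=V_{\xi,e_k}$ and $q_k=V_{\eta,e_k}$. Then $q_ks\in\D_\beta$ and, with weak convergence,}
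\[V_{\xi,\eta}\,\lambda_s^*=\sum_k\lambda_{q_ks}^*\,\Gamma(p_k).\]

\begin{proof}
By (4), $\beta(n)q_ks=\lambda_{e_k}^*V\lambda_s\beta(n)\eta$, so $[q_ks]_\beta=\lambda_{e_k}^*V\lambda_s[\eta]_\beta$. Hence $\sum\lambda_{q_ks}^*\lambda_{q_ks}$ is bounded. So is $\sum p_k^*p_k=\rho_\xi^*\rho_\xi$, and the series converges.

Take $v\in\D_\beta$ and $r,w\in\D_\alpha$. Let $n=\langle v,s\rangle$, and let $\xi'$ be as in (6). Using (6), the isometry of $V$, and then (4),
\begin{align*}
\sum_k(\Gamma(p_k)(v\otimes w)\,|\,q_ks\otimes r)&=\sum_k(V_{\xi',e_k}v\,|\,V_{\eta,e_k}s)=(v\otimes\xi'\,|\,s\otimes\eta)\\
&=(\ha(n)\xi'\,|\,\eta)=(V_{\xi,\eta}\alpha(n)w\,|\,r).
\end{align*}
Finally, $\alpha(n)w=\lambda_s^*(v\otimes w)$.
\end{proof}

\subsection{Proposition}\label{3.5}
{\it Let $\mathcal S=\{\Lambda'(b^*a):a\in\n',\,b\in\n\}$, a total subset of $H$. For $\eta\in\mathcal S$, the map $\xi\mapsto\Lambda(V_{\eta,\xi}^*)$ on $\D_\beta$ extends to a bounded operator $L_\eta$ on $H$, and
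\[\lambda_sL_\eta=U(L_\eta\otimes1)V\lambda_s\qquad(s\in\D_\beta).\tag{7}\]
The ranges of the $L_\eta$ are total in $H$, and $U$ and $V$ are unitary.}

\begin{proof}
Let $\eta=\Lambda'(b^*a)$. By (4), $V_{\eta,\xi}^*=\rho_{\Lambda'(a)}^*V^*\Gamma(b)\lambda_\xi$. By left invariance this element is in $\n$, and $\|L_\eta\xi\|^2\le\|\rho_{\Lambda'(a)}\|^2(T(b^*b)\xi|\xi)$. For entire $n$,
\[L_\eta\beta(n)\xi=\Lambda\big(V_{\eta,\xi}^*\alpha(\sigma_{-i/2}(n))\big)=\hb(n)L_\eta\xi,\]
so $L_\eta\otimes1$ maps $\mathcal H$ to $H_\hb\otimes{}_\alpha H$.

Let $\xi\in\D_\ha\cap\D_\beta$, a dense space by \ref{2.3}(b), and let $c\in\n$. Take adjoints in \ref{3.4} for $V_{\eta,\xi}$, apply them to $J\Lambda(c)$, and use (3):
\begin{align*}
(1\otimes JcJ)(s\otimes L_\eta\xi)&=\sum_k\Gamma(V_{\eta,e_k}^*)(V_{\xi,e_k}s\otimes J\Lambda(c))\\
&=(1\otimes JcJ)\,U\sum_kL_\eta e_k\otimes V_{\xi,e_k}s.
\end{align*}
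The last sum is $(L_\eta\otimes1)V(s\otimes\xi)$. Letting $c\to1$ gives (7).

Let $H_0$ be the closed span of the ranges of the $L_\eta$. For $s=J\Lambda'(c)$ with $c\in\n'$, and $v\in\D_\beta$, (5) and (2) give
\[L_\eta Jc^*Jv=\lambda_s^*U(\Lambda(a^*b)\otimes v).\]
So $\lambda_s^*U$ has its range in $H_0$. Let $\zeta\perp H_0$ and $w\in\D_\alpha$. By (7), $\lambda_s^*U(\zeta\otimes w)$ is also orthogonal to $H_0$, so it vanishes for all these $s$. Thus $\zeta\otimes w=0$ for all $w$, and $\zeta=0$. Hence $H_0=H$, and (7) shows that $U$ is onto. By symmetry, so is $V$.
\end{proof}

\section{Co-inverse and scaling group}

For $s,v\in\D_\beta$ and $c,d\in\n$, put
\[\theta(s,d;v,c)=\lambda_s^*U(Jc^*Jv\otimes J\Lambda(d)).\]
These vectors are total in $H$, since $U$ is onto. They do not involve $T'$.

\subsection{Proposition}\label{4.1}
{\it The rule $\theta(s,d;v,c)\mapsto\theta(v,c;s,d)$ defines a closable antilinear operator. Its closure $F$ satisfies $F=F^{-1}$. For $\xi,\eta\in\D_\ha\cap\D_\beta$ and entire $n$,}
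\[V_{\eta,\xi}F\subset FV_{\xi,\eta},\qquad\alpha(\sigma_{-i/2}(n))^*F\subset F\beta(n).\tag{8}\]

\begin{proof}
Write $\theta=\theta(s,d;v,c)$ and $\theta'=\theta(v,c;s,d)$. For $\eta\in\mathcal S$ and $\xi\in\D_\beta$,
\[(Jc^*Jv\,|\,L_\eta\xi)=(v\,|\,V_{\eta,\xi}^*J\Lambda(c))=(V^{v,J\Lambda(c)}\eta\,|\,\xi).\]
Combining this with (7), we get for $\xi,\eta\in\mathcal S$
\[(\theta\,|\,L_\eta\xi)=(L_\eta^*Jc^*Jv\otimes J\Lambda(d)\,|\,V(s\otimes\xi))=(V^{v,J\Lambda(c)}\eta\,|\,V^{s,J\Lambda(d)}\xi).\]
Therefore $(\theta'|L_\xi\eta)=(L_\eta\xi|\theta)$. As the $L_\xi\eta$ are total, the operator is well defined and closable. Its graph is invariant under the flip, so $F=F^{-1}$.

Now let $\xi,\eta\in\D_\ha\cap\D_\beta$. By \ref{3.4} and (4),
\[V_{\xi,\eta}\theta=\sum_k\theta(q_ks,d;p_kv,c),\qquad V_{\eta,\xi}\theta'=\sum_k\theta(p_kv,c;q_ks,d).\]
The graph of $F$ is weakly closed, so the first inclusion follows. The second follows from $\beta(n)\theta=\theta(s,d;\beta(n)v,c)$ and $\theta(\beta(n)v,c;s,d)=\alpha(\sigma_{-i/2}(n))^*\theta'$.
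\end{proof}

Let $F=ID^{1/2}$ be the polar decomposition. Since $F=F^{-1}$, we have $I^2=1$ and $IDI=D^{-1}$. For $x\in B(H)$ put
\[R(x)=Ix^*I,\qquad\tau_t(x)=D^{it}xD^{-it}.\]
Then $R^2=\id$ and $R\tau_t=\tau_tR$.

\subsection{Lemma}\label{4.2}
{\it Let $x,y:\mathbb C\to B(H)$ be entire and bounded on horizontal strips. Suppose that, for all $z$,
\[y(z-i/2)^*F\subset Fx(z),\qquad x(z-i/2)^*F\subset Fy(z).\]
Then $\tau_t(x(0))=x(t)$ and $R(x(0))=y(0)$.}

\begin{proof}
Since $F$ and $F^*$ are involutions, $aF\subset Fb$ implies $bF\subset Fa$, and likewise for $F^*$. So the adjoint of the second hypothesis gives $x(z-i/2)F^*\subset F^*y(z)^*$. Hence
\[x(z-i)F^*F\subset F^*y(z-i/2)^*F\subset F^*Fx(z).\]
Let $\zeta,\zeta'$ have compact spectral support for $\log D$. The entire function $f(z)=(x(z)D^{iz}\zeta\,|\,D^{i\bar z}\zeta')$ is bounded on strips and has period $i$, so it is constant. For real $z$ this is the first claim. For $z=i/2$ it gives $D^{1/2}x(i/2)\zeta=x(0)D^{1/2}\zeta$. Thus
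\[y(0)^*ID^{1/2}\zeta=Fx(i/2)\zeta=Ix(0)D^{1/2}\zeta.\qedhere\]
\end{proof}

\subsection{Theorem}\label{4.3}
{\it Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf-bimodule with a left-invariant $T$ and a right-invariant $T'$, and let $\nu$ be any weight on $N$.

(i) The left slices, the right slices, the coefficients of $V$, and the coefficients $W_{\xi,\eta}=\lambda_\eta^*U^*\rho_\xi$ each span a dense subspace of $M$.

(ii) $R$ and $\tau_t$ preserve $M$. We have $R\alpha=\beta$, $\tau_t\alpha=\alpha\sigma_t$, $\tau_t\beta=\beta\sigma_t$, and
\begin{align*}
\Gamma R&=\varsigma(R*R)\Gamma,&\Gamma\tau_t&=(\tau_t*\tau_t)\Gamma,\\
\Gamma\sigma_t^\Phi&=(\tau_t*\sigma_t^\Phi)\Gamma,&\Gamma\sigma_t^\Psi&=(\sigma_t^\Psi*\tau_{-t})\Gamma.
\end{align*}

(iii) For $a,c$ in $\n$, respectively in $\n'$,
\begin{align*}
R(\rho_{J\Lambda(c)}^*\Gamma(a^*a)\rho_{J\Lambda(c)})&=\rho_{J\Lambda(a)}^*\Gamma(c^*c)\rho_{J\Lambda(a)},\\
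R(\lambda_{J\Lambda'(c)}^*\Gamma(a^*a)\lambda_{J\Lambda'(c)})&=\lambda_{J\Lambda'(a)}^*\Gamma(c^*c)\lambda_{J\Lambda'(a)}.
\end{align*}
So $R$ and $\tau$ are determined on $M$ by $(T,\nu)$ alone, and by $(T',\nu)$ alone.

(iv) The antipode $S=R\tau_{-i/2}$ satisfies $S(V_{\xi,\eta})=V_{\eta,\xi}^*$ for $\xi,\eta\in\D_\ha\cap\D_\beta$, and $S(W_{\xi,\eta})=W_{\eta,\xi}^*$ for $\xi,\eta\in\D_\alpha\cap\D_\hb$.}

\medskip
The sign in $\tau_{-i/2}$ is that of [KV1].

\begin{proof}
\emph{The basis.} For entire $n$, take $x(z)=\beta(\sigma_z(n))$ and $y(z)=\alpha(\sigma_z(n))$. The hypotheses of \ref{4.2} are the second inclusion of (8) and its flip. Hence $R\beta=\alpha$ and $\tau_t\beta=\beta\sigma_t$, and so $\tau_t\alpha=\alpha\sigma_t$. In particular, $I$ exchanges $\D_\alpha$ and $\D_\beta$, and $D^{it}$ preserves both.

\emph{The coefficients.} Let $\mathcal T$ be the Tomita algebra of $T'$ and $\Psi$, and let $\mathcal E$ be the span of $\Lambda'(\mathcal T\mathcal T)$. This dense subspace lies in $\D_\ha\cap\D_\beta$. It is stable under $J$, under $\Delta^z$, and under $\beta(n)$ and $\ha(n)$ for entire $n$. Taking adjoints in (5), with $s=J\Lambda'(d)$, gives
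\[V_{\xi,\eta}^*=V_{J\Delta^{1/2}\xi,\,J\Delta^{-1/2}\eta}\qquad(\xi,\eta\in\mathcal E).\]
Put
\[x(z)=V_{\Delta^{-iz}\xi,\,\Delta^{-i\bar z}\eta},\qquad y(z)=V_{\Delta^{-iz}J\eta,\,\Delta^{-i\bar z}J\xi}.\]
The norms of $[\Delta^{iz}\xi]_\ha$ and $[\Delta^{iz}\xi]_\beta$ depend only on $\operatorname{Im}z$, so they are bounded on strips by the three lines theorem. Thus $x$ and $y$ are entire and bounded on strips. Since $y(z-i/2)^*=V_{\Delta^{-i\bar z}\eta,\,\Delta^{-iz}\xi}$, the first hypothesis of \ref{4.2} is (8). The second is the same statement for $(J\eta,J\xi)$. Therefore
\[\tau_t(V_{\xi,\eta})=V_{\Delta^{-it}\xi,\,\Delta^{-it}\eta},\qquad R(V_{\xi,\eta})=V_{J\eta,J\xi}.\tag{9}\]
By \ref{2.2}, (9) holds for all $\xi\in\D_\ha$ and $\eta\in\D_\beta$. In particular, $R$ and $\tau_t$ preserve $B$.

By (5), the second half of (9) contains the second formula of (iii). The first half gives, with \ref{2.2},
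\[\tau_{-t}(\lambda_s^*\Gamma(x)\lambda_v)=\lambda_{\Delta^{it}s}^*\Gamma(\sigma_t^\Psi(x))\lambda_{\Delta^{it}v}\qquad(x\in M,\ s,v\in\D_\beta),\]
which means that
\[\Gamma\sigma_t^\Psi=\Ad(\Delta^{it}\otimes D^{-it})\circ\Gamma.\tag{10}\]

\emph{Density.} The space $B$ is self-adjoint and contains $\alpha(N)$. By \ref{3.4}, $V_{\xi,\eta}B\subset B$ for $\xi,\eta\in\mathcal E$, and these coefficients span a dense subspace of $B$ by \ref{2.2}. So $B$ is a von Neumann algebra. By symmetry, so is the closed span $A$ of the right slices.

By (10), $A$ is $\sigma^\Psi$-invariant. The right slices of elements of $\n'$ lie in $\n'$ and span a dense subspace of $A$. Their images in $H$ are total, by (2) and the surjectivity of $V$. So $A=M$ by \ref{2.3}(a), and $B=M$ by symmetry. This proves (i), and shows that $R$ and $\tau_t$ preserve $M$.

\emph{The coproduct.} By (6) and continuity in $w$, for $s,s'\in\D_\beta$ and $r,r'\in\D_\alpha$,
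\[(\Gamma(V_{\xi,\eta})(s\otimes s')\,|\,r\otimes r')=(V^{s,r}V^{s',r'}\xi\,|\,\eta).\]
On the other hand, (9) can be rewritten as
\[\Delta^{it}V^{s,r}\Delta^{-it}=V^{D^{-it}s,\,D^{-it}r},\qquad JV^{s,r}J=(V^{Ir,Is})^*.\]
Substituting, we obtain for $x=V_{\xi,\eta}$
\begin{align*}
(\Gamma(\tau_tx)(s\otimes s')\,|\,r\otimes r')&=(\Gamma(x)(D^{-it}s\otimes D^{-it}s')\,|\,D^{-it}r\otimes D^{-it}r'),\\
(\Gamma(Rx)(s\otimes s')\,|\,r\otimes r')&=(\Gamma(x)(Ir'\otimes Ir)\,|\,Is'\otimes Is).
\end{align*}
By (i), these are the formulas for $\Gamma\tau_t$ and $\Gamma R$.

\emph{The left weight.} By the formula for $\Gamma R$, the operator-valued weight $RTR$ is right-invariant, and its lift is $\Phi\circ R$. Since $F$ does not depend on $T'$, all of the above holds for $RTR$ with the same $R$ and $\tau$. Transporting by $R$, and using $\sigma_t^{\Phi\circ R}=R\sigma_{-t}^\Phi R$, we get the formulas for $\Phi$ in (ii) and (iii).

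\emph{The antipode.} By (8), $R(V_{\eta,\xi}^*)D^{1/2}\subset D^{1/2}V_{\xi,\eta}$, which is the first formula of (iv). The symmetrized Hopf-bimodule has co-inverse $R$ and scaling group $\tau_{-t}$, by (iii), so its antipode is $S^{-1}$. This gives the second formula.
\end{proof}

\section{The modular action on the basis}

\subsection{Lemma}\label{5.1}
{\it Let $y\in M^+$ satisfy $\Psi(\rho_w^*\Gamma(y)\rho_w)\le\|w\|^2$ for all $w\in\D_\alpha$. Then $T'(y)\le1$.}

\begin{proof}
Put $b=y^{1/2}$. By \ref{2.3}, $\|\Gamma(b)\lambda_{J\Lambda'(c)}\|\le\|c\|$ for $c\in\n'$. Let $\mathcal C$ be the set of finite sums $e=\sum_j\rho_{r_j}^*\Gamma(c)\rho_{r_j}$, where $c\in\n'$, $\|c\|\le1$ and $\sum\omega_{r_j}\circ\alpha\le\nu$. By \ref{2.1}, $\mathcal C$ lies in the unit ball of $\n'$ and has $1$ in its closure. By (10), it is $\sigma^\Psi$-invariant.

The formula for $R$ in (9), together with (2), gives
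\[J\Lambda'(e)=\sum_j\lambda_{Ir_j}^*V^*(J\Lambda'(c)\otimes Ir_j).\]
Let $m\in\gN_\nu^*$ and $b_1=b\beta(m)$. By (4),
\[b_1J\Lambda'(e)=\sum_j\lambda_{Ir_j}^*V^*\Gamma(b)(J\Lambda'(c)\otimes\beta(m)Ir_j).\]
The row $(\lambda_{Ir_j}^*)_j$ is a contraction, so
\[\|b_1J\Lambda'(e)\|^2\le\sum_j\|\alpha(m^*)r_j\|^2\le\nu(mm^*).\]

Take a net $e_i\to1$ in $\mathcal C$ and put $f_i=\pi^{-1/2}\int\exp(-t^2)\sigma_t^\Psi(e_i)\,dt$. The same bound holds for $f_i$, and $\sigma_{i/2}^\Psi(f_i)\to1$ weakly. For $d\in\gN_\Psi$,
\[JdJ\,b_1J\Lambda'(f_i)=b_1\sigma_{i/2}^\Psi(f_i)^*J\Lambda'(d)\longrightarrow b_1J\Lambda'(d)\quad\text{weakly}.\]
So $\|b_1J\Lambda'(d)\|^2\le\|d\|^2\nu(mm^*)$, that is, $\Psi(\beta(m)^*y\beta(m))\le\nu(mm^*)$. As $m$ is arbitrary, $T'(y)\le1$.
\end{proof}

\subsection{Proposition}\label{5.2}
{\it Put $\kappa_t=\sigma_t^\Phi\tau_{-t}$. There is a one-parameter automorphism group $\gamma$ of $N$, independent of $\nu$, such that $\sigma_t^\Phi\beta=\beta\gamma_t$. Moreover,}
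\[\Psi\circ\kappa_t=(\nu\circ\gamma_t\sigma_{-t})\circ\beta^{-1}\circ T'.\tag{11}\]

\begin{proof}
The unitary $k=\Delta_\Phi^{it}D^{-it}$ implements $\kappa_t$ and commutes with $\alpha(N)$. By \ref{4.3}, $\Gamma\kappa_t=\Ad(1\otimes k)\circ\Gamma$. So, for $x\in\gM_{T'}^+$, (1) gives
\[\Psi(\rho_w^*\Gamma(\kappa_tx)\rho_w)=(T'(x)k^*w\,|\,k^*w)=(\kappa_t(T'(x))w\,|\,w).\]
By \ref{5.1}, $\kappa_t(x)\in\gM_{T'}^+$, and then $T'(\kappa_tx)=\kappa_t(T'(x))$ by (1). The same holds for $\kappa_t^{-1}$. As $T'(\gM_{T'})$ is dense in $\beta(N)$, this algebra is invariant under $\kappa_t$, hence under $\sigma_t^\Phi$. This defines $\gamma$. On $M\cap\alpha(N)'$ the group $\sigma^\Phi$ depends only on $T$, so $\gamma$ does too.

Two operator-valued weights $E_1,E_2$ with the same $\gM^+$ and the same values there are equal: compressing $x$ by the spectral projections of $E_1(x)$ gives $E_2(x)\le E_1(x)$ by lower semi-continuity, and conversely. So $T'\kappa_t=\kappa_tT'$, which gives (11).
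\end{proof}

By symmetry, there is also a group $\gamma'$ with $\sigma_t^\Psi\alpha=\alpha\gamma'_{-t}$. If $T'=RTR$, then $\gamma'=\gamma$.

\subsection{Theorem}\label{5.3}
{\it Suppose that $\sigma^\Phi$ and $\sigma^\Psi$ commute.

(i) There is a $\gamma$-invariant positive non-singular operator $h$, affiliated with $Z(N)$, such that $\nu\circ\gamma_t=\nu(h^t\cdot)$.

(ii) There is a $\gamma$-invariant weight $\nu_1$ on $N$, equal to $\nu$ on the summand where $h=1$.}

\begin{proof}
(i) Restricting the hypothesis to $\beta(N)$ shows that $\gamma$ commutes with $\sigma$. So $\nu\circ\gamma_t=\nu(h_t\cdot)$, with $h_t$ affiliated with $Z(N)$. Put $u=h_t^{is}$. Comparing modular groups in (11),
\[\Ad\beta(u)=\kappa_t^{-1}\sigma_s^\Psi\kappa_t\sigma_{-s}^\Psi=\tau_t\sigma_s^\Psi\tau_{-t}\sigma_{-s}^\Psi.\]
Apply $\Gamma$ to both ends and use \ref{4.3}(ii):
\[\Ad(1\otimes\beta(u))\circ\Gamma=\Ad(\beta(u)\otimes1)\circ\Gamma=\Ad(1\otimes\alpha(u))\circ\Gamma.\]
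So $\alpha(u)^*\beta(u)$ commutes with all left slices, and is central in $M$. Thus $\sigma^\Phi$ fixes it. As $\sigma^\Phi$ also fixes $\alpha(u)$, it fixes $\beta(u)$, and $h_t$ is $\gamma$-invariant.

It follows that $h_{s+t}=h_sh_t$. With $h=h_1$, we get $h_t=h^t$ for rational $t$. For real $t$, the lower semi-continuity of $t\mapsto\nu(\gamma_t(x))$ gives $h_{\pm t}\le h^{\pm t}$, hence equality.

(ii) Cutting by spectral projections of $h$, and reversing time if necessary, we may assume $h\le e^{-\varepsilon}$ with $\varepsilon>0$. For $x\in\gM_\nu^+$, the element $y=\int_0^\infty\gamma_t(x)\,dt$ of the extended positive part has $\nu(y)<\infty$. Put $z=y(1+y)^{-1}\le1$. By operator monotonicity, $\gamma_t(z)$ decreases with $t$. It tends to $0$, since $\nu(\gamma_t(z))\le e^{-\varepsilon t}\nu(y)$ for $t\ge0$. So $g=z-\gamma_1(z)$ is positive, and by telescoping
\[\int_{\mathbb R}\gamma_t(g)\,dt\le1,\qquad z=\sum_{j\ge0}\gamma_j(g).\]
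The support of $z$ dominates that of $x$. Hence the supports of the integrable positive elements have supremum $1$, and $E=\int_{\mathbb R}\gamma_t\,dt$ is a semi-finite operator-valued weight onto $N^\gamma$. Take $\nu_1=\chi\circ E$, for any weight $\chi$ on $N^\gamma$.
\end{proof}

\subsection{Counterexample}\label{5.4}
{\it In \ref{5.3}, it can happen that $h\ne1$.}

\medskip
Let $N=B(L^2(\mathbb R))$, let $Q$ be multiplication by the variable, and let $P=-i\,d/dx$. Put $\mu=\mathrm{Tr}(e^Q\cdot)$ and $\nu=\mathrm{Tr}(e^P\cdot)$. We use the pair quantum groupoid of [L]:
\begin{gather*}
M=N\bar\otimes N^o,\qquad\alpha(n)=n\otimes1,\qquad\beta(n)=1\otimes n^o,\\
\Gamma(\alpha(n)\beta(m))=\alpha(n)\otimes\beta(m).
\end{gather*}
The map $\lambda_v^*\Gamma(\cdot)\lambda_v$ is $\phi_v\otimes\id$, where $\phi_v(n)=\langle\alpha(n)v,v\rangle$. So $T=\id\otimes\mu^o$ is left-invariant. Likewise $T'=\mu\otimes\id$ is right-invariant. The lifts are $\Phi=\nu\otimes\mu^o$ and $\Psi=\mu\otimes\nu^o$.

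By the Weyl relations, $\Ad e^{itQ}$ and $\Ad e^{isP}$ commute. So $\sigma^\Phi$ and $\sigma^\Psi$ commute, and all the axioms of ([E1], 6.1) hold. But $\gamma_t=\Ad e^{-itQ}$ and $e^{itQ}Pe^{-itQ}=P-t$, so
\[\nu\circ\gamma_t=e^{-t}\nu.\]
This contradicts ([E1], 5.7(ii)). Here one can take $\nu_1=\mu$.

The proof in [E1] begins by moving $\sigma_{-t}^\Phi*\sigma_t^{\Phi\circ R}$ through a slice map $\id*\omega$. Slice maps depend on $\nu$, and evaluating that step at $1$ shows that it already requires $\nu\circ\gamma_t=\nu$.

\subsection{Proposition}\label{5.5}
{\it Suppose that $\nu$ is invariant under $\gamma$ and $\gamma'$.

(i) The groups $\sigma^\Phi$, $\sigma^\Psi$ and $\tau$ commute with each other.

(ii) $\Gamma\tau_t=(\sigma_t^\Phi*\sigma_{-t}^{\Phi\circ R})\Gamma=(\sigma_t^{\Psi\circ R}*\sigma_{-t}^\Psi)\Gamma$.

(iii) The scaling operator $\Theta$ of $(\Phi,\Psi)$ is also that of $(\Phi,\Phi\circ R)$, and $\Phi\circ\tau_t=\Phi(\Theta^{-t}\cdot)$, $\Psi\circ\tau_t=\Psi(\Theta^{-t}\cdot)$.

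(iv) $\Theta=\alpha(q)=\beta(q)$ for some $q$ affiliated with $Z(N)$. In particular, $R$ and $\tau$ fix $\Theta$.}

\begin{proof}
(i) By (11), $\kappa_t$ preserves $\Psi$, so it commutes with $\sigma_s^\Psi$. Applying $\Gamma$ gives
\[(\sigma_s^\Psi*\kappa_t\tau_{-s})\Gamma=(\sigma_s^\Psi*\tau_{-s}\kappa_t)\Gamma.\]
By \ref{4.3}(i), $\kappa_t$ commutes with $\tau$, and hence so does $\sigma_t^\Phi=\kappa_t\tau_t$. By symmetry, $\sigma^\Psi$ commutes with $\tau$. It therefore commutes with $\kappa_t\tau_t$.

(ii) The unitary $u:\Lambda'(a)\mapsto\Lambda'(\kappa_ta)$ implements $\kappa_t$ and commutes with $J$. Since $\kappa_t$ commutes with taking left slices, (5) gives $\kappa_t(V_{\xi,\eta})=V_{u\xi,\eta}$. By (9), $\kappa'=R\kappa_tR$ sends $V_{\xi,\eta}$ to $V_{\xi,u\eta}$. So
\[\kappa'(\lambda_s^*\Gamma(x)\lambda_v)=\lambda_{us}^*\Gamma(x)\lambda_{uv},\]
that is, $(\kappa_t*\kappa')\Gamma=\Gamma$. Composing with $\tau_t$ gives the first formula. The second follows by symmetry.

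(iii) We have $\Psi\circ\tau_t=\Psi\circ\sigma_t^\Phi$ and, by symmetry, $\Phi\circ\tau_t=\Phi\circ\sigma_{-t}^\Psi$. Now \ref{2.3}(c) gives the two formulas. The one for $\Phi$ shows that $\Theta$ is unchanged when $T'$ is replaced by $RTR$. The one for $\Psi=\Phi\circ R$ then gives $R(\Theta)=\Theta$.

(iv) By \ref{4.3}(ii), $\tau_tT\tau_{-t}=T(\Theta^t\cdot)$ is left-invariant. Let $p,p'$ be spectral projections of $\Theta$ for disjoint compact intervals of $(0,\infty)$. For $x\in\gM_T^+$ and $y=\lambda_v^*\Gamma(px)\lambda_v$,
\[\Phi(\Theta^tp'y)\le\Phi(\Theta^ty)=(T(\Theta^tpx)v\,|\,v)\qquad(t\in\mathbb R).\]
Letting $t$ tend to $+\infty$ or $-\infty$ forces $p'y=0$. So $(1\otimes p')\Gamma(p)=0$, and $\Gamma(\Theta^{it})=1\otimes\Theta^{it}$. Right invariance now gives $T'(\Theta^{it}x)=\Theta^{it}T'(x)$ for $x\in\gM_{T'}$. Hence $\Theta=\beta(q)$ with $q$ central, and $\Theta=R(\Theta)=\alpha(q)$.
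\end{proof}

\section{Comparison of the axioms}

\subsection{Definitions}\label{6.1}
Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf-bimodule with a left-invariant operator-valued weight $T$.

\emph{Enock's axioms} ([E1], 6.1) ask for a right-invariant $T'$ and a weight $\nu$ such that $\sigma^\Phi$ and $\sigma^\Psi$ commute.

\emph{Lesieur's axioms} ([L], 4.1) ask for a weight $\nu$, a one-parameter automorphism group $\tau$ of $M$, and an involutive $*$-anti-automorphism $R$ with $R\alpha=\beta$ and $\Gamma R=\varsigma(R*R)\Gamma$. These must satisfy the first formula of \ref{4.3}(iii), the relation $\Gamma\sigma_t^\Phi=(\tau_t*\sigma_t^\Phi)\Gamma$ (written there on right slices), and $\nu\circ\gamma_t=\nu$.

\subsection{Theorem}\label{6.2}
{\it (i) Lesieur's axioms hold with a given weight $\nu$ if and only if a right-invariant $T'$ exists and $\nu\circ\gamma_t=\nu$ for all $t$.

(ii) If $(T',\nu)$ satisfies Enock's axioms, then Lesieur's axioms hold with the weight $\nu_1$ of \ref{5.3}. They hold with $\nu$ itself if and only if $h=1$, which is not always the case.

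(iii) If $(R,\tau,\nu)$ satisfies Lesieur's axioms, then $(RTR,\nu)$ satisfies Enock's.

Thus the two sets of axioms define the same class of Hopf-bimodules with a left-invariant operator-valued weight.}

\begin{proof}
(i) Given $R$, take $T'=RTR$. The converse is \ref{4.3}.

(ii) The group $\gamma$ does not depend on the weight, so this follows from (i), \ref{5.3} and \ref{5.4}.

(iii) Take $T'=RTR$. Then $\gamma'=\gamma$, and \ref{5.5}(i) applies.
\end{proof}

\section{Bibliography}

\noindent[C] A. Connes: On the spatial theory of von Neumann algebras, {\it J. Funct. Anal.} {\bf 35} (1980), 153--164.

\noindent[E1] M. Enock: On Lesieur's measured quantum groupoids, arXiv:0706.1472.

\noindent[E2] M. Enock: Measured quantum groupoids in action, {\it M\'em. Soc. Math. Fr.} {\bf 114} (2008), arXiv:0710.5364.

\noindent[EN] M. Enock, R. Nest: Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras, {\it J. Funct. Anal.} {\bf 137} (1996), 466--543.

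\noindent[KVD] B.-J. Kahng, A. Van Daele: A class of $C^*$-algebraic locally compact quantum groupoids, Part II: Main theory, arXiv:1711.00704.

\noindent[KV1] J. Kustermans, S. Vaes: Locally compact quantum groups, {\it Ann. Sci. ENS} {\bf 33} (2000), 837--934.

\noindent[KV2] J. Kustermans, S. Vaes: Locally compact quantum groups in the von Neumann algebraic setting, {\it Math. Scand.} {\bf 92} (2003), 68--92.

\noindent[L] F. Lesieur: Measured quantum groupoids, {\it M\'em. Soc. Math. Fr.} {\bf 109} (2007), arXiv:math/0504104.

\noindent[S] J.-L. Sauvageot: Sur le produit tensoriel relatif d'espaces de Hilbert, {\it J. Operator Theory} {\bf 9} (1983), 237--252.

\noindent[T] M. Takesaki: {\it Theory of Operator Algebras II}, Springer, 2003.

\noindent[V] S. Vaes: A Radon--Nikodym theorem for von Neumann algebras, {\it J. Operator Theory} {\bf 46} (2001), 477--489.

\noindent[VVD] S. Vaes, A. Van Daele: Hopf $C^*$-algebras, {\it Proc. London Math. Soc.} {\bf 82} (2001), 337--384.

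\noindent[Val] J.-M. Vallin: Bimodules de Hopf et poids op\'eratoriels de Haar, {\it J. Operator Theory} {\bf 35} (1996), 39--65.

\noindent[VD] A. Van Daele: Locally compact quantum groups. A von Neumann algebra approach, {\it SIGMA} {\bf 10} (2014), 082.

\noindent[W] S. L. Woronowicz: From multiplicative unitaries to quantum groups, {\it Int. J. Math.} {\bf 7} (1996), 127--149.

\end{document}
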